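\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\afsl}{\ensuremath{A_1^{(1)}}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\title[A $q$-difference equation for affine Hall-Littlewood functions]
{A $q$-difference equation for affine Hall-Littlewood functions and the
$t$-string functions of $\afsl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viswanath's closed formulas for $t$-string
functions of $\afsl$ at levels 2 and 4. The Hall-Littlewood functions
involved satisfy a first order difference equation under $t\mapsto tq$,
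which can be read off from their definition and solved by inspection.
No summation theorem is needed. The associated constant term identities
follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be the affine Kac-Moody algebra $\afsl$, let $\delta$ be
its null root, and put $q=e^{-\delta}$. Each dominant integral weight
$\mu$ has a Hall-Littlewood function $P_\mu(t)$, which is a deformation of
the irreducible character $\chi_\mu=P_\mu(0)$ \cite{fgt,v1,cm}. When
$\chi_\lambda$ is expanded in the $P_\mu(t)$ and the terms along each
$\delta$-string are collected, the coefficients are power series
$a^\lambda_\mu(t,q)$ called $t$-string functions. At $t=1$ they record the
weight multiplicities of the module of highest weight $\lambda$.

At levels 0 and 1, these series are infinite products. This amounts to the
constant term identities of Macdonald and Cherednik
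\cite{mac-formal,ch-mac,ch-mehta,fgt,v1}. Viswanath \cite{v2} found closed
formulas in three more cases, namely $\lambda=\Lambda_0+\Lambda_1$,
$2\Lambda_0$ and $3\Lambda_0+\Lambda_1$. His proof writes the principal
specialization of $P_\lambda(t)$ as a bilateral basic hypergeometric series,
sums it by a different limiting case of Bailey's ${}_6\psi_6$ identity for
each $\lambda$, and compares the result with the product formula for the
principally specialized character. Sharma and Viswanath \cite{sv} later
expressed the $t$-string functions of every positive level as constant terms
involving deformed Hecke modular forms. These expressions are not in closed
form, and we know of no second proof of the formulas of \cite{v2}.

In this note we derive those formulas directly from the definition of
$P_\mu(t)$. The substitution $t\mapsto tq$ deletes just three factors from
the product $\prod_{\alpha>0}(1-te^{-\alpha})$, and antisymmetry under a
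simple reflection disposes of one of the three. What remains is a two-term
relation between Hall-Littlewood functions with parameters $t$ and $tq$. For
example, when $\lambda=\Lambda_0+\Lambda_1$ it becomes
\[
P_\lambda(t)=(1-tq)(1-t^2q)\,P_\lambda(tq),
\]
and iteration gives $P_\lambda(t)$ as an infinite product times
$\chi_\lambda$. We use neither Bailey's sum nor the triple product identity,
and we never specialize a character. The one external input is the Weyl-Kac
formula, which says that $P_\mu(0)=\chi_\mu$.

The ingredients have familiar precedents. With $t=q^k$, our substitution is
the shift $k\mapsto k+1$ used by Opdam \cite{opdam} (for $q=1$) and by
Cherednik \cite{ch-mac} to prove constant term identities. Evaluating a
$q$-series through a functional equation is classical; see
\cite{aa,askey} for the ${}_1\psi_1$ and ${}_6\psi_6$ sums. The
antisymmetry argument is the one behind the straightening rules for ordinary
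Hall-Littlewood polynomials \cite[III.2]{mac-book}, and the
reflection-invariant product to which we apply it also figures in
\cite[\S2]{sv}. The use of the two signs of $q^{1/2}$ to separate two
strings comes from \cite{v2}. Our contribution is to apply the shift to the
unspecialized functions $P_\mu(t)$, where no series is left to be summed.

Section \ref{sec:hl} contains the definitions. The difference equation is
proved and solved in \S\ref{sec:diff}. In \S\ref{sec:main} we read off
Theorems \ref{thm:rho}--\ref{thm:four}, which are Theorems 2--4 of
\cite{v2}, and deduce the constant term identities. The appendix proves a
known orthogonality relation that is needed only for these corollaries.

\section{Hall-Littlewood functions}\label{sec:hl}

\subsection{}
Our conventions are those of \cite{kac}. The simple roots satisfy
$(\alpha_i,\alpha_i)=2$ and $\alpha_0+\alpha_1=\delta$, with
$(\delta,\alpha_i)=0$. The Weyl group $W$ is generated by the simple
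reflections $r_0,r_1$ and has length function $\ell$. Fix weights
$\Lambda_i$ with $(\Lambda_i,\alpha_j)=\delta_{ij}$ and let
$\rho=\Lambda_0+\Lambda_1$. Write $P$ and $P^+$ for the sets of integral and
dominant integral weights, and $Q^+$ for the monoid generated by the simple
roots; $\mu\le\lambda$ means $\lambda-\mu\in Q^+$. The \emph{labels} of a
weight $\mu$ are $(\mu,\alpha_0)$ and $(\mu,\alpha_1)$, and its
\emph{level} is their sum. We set
\[
x_i=e^{-\alpha_i},\qquad q=x_0x_1,\qquad v=q^{1/2}=e^{-\delta/2},
\]
and use the notations $(a;b)_\infty=\prod_{k\ge0}(1-ab^k)$ and
$[a]=(a;q)_\infty$.

The positive roots are $\alpha_0+k\delta$, $\alpha_1+k\delta$ and
$(k+1)\delta$ for $k\geq0$, each of multiplicity one. Define
\[
D(t):=\prod_{\alpha>0}(1-te^{-\alpha})=[tq]\,[tx_0]\,[tx_1],
\qquad
J(f):=\frac{\sum_{w\in W}(-1)^{\ell(w)}\,w(e^\rho f)}{e^\rho D(1)} .
\]
For $\mu\in P$ of nonnegative level, let
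\[
R_\mu(t):=J\bigl(e^\mu D(t)\bigr).
\]
If $\mu$ is dominant, its \emph{Hall-Littlewood function} is
$P_\mu(t):=R_\mu(t)/W_\mu(t)$, where $W_\mu(t)=\sum_{w\mu=\mu}t^{\ell(w)}$.
Note that $W_\mu(t)=1$ if neither label of $\mu$ is zero, and
$W_\mu(t)=1+t$ if exactly one is. We have $R_{\mu-\delta}=qR_\mu$ because
$W$ fixes $\delta$, and $P_\mu(0)=\chi_\mu$ by the Weyl-Kac formula.

\subsection{}
We work with formal power series in $t$. Let $\E$ be the usual ring of
series $\sum c_\gamma e^\gamma$, with $c_\gamma\in\C$, that are supported on
finitely many sets of the form $\gamma-Q^+$. Let $M\subset\E$ be the
$\C((q))$-span of the $e^\nu$ with $\nu\in P$ of nonnegative level. For such
$\nu$, the weight $\nu+\rho$ has positive level, so it has finite stabilizer
and is conjugate to a dominant weight. Thus $J$ is a well defined
$\C((q))$-linear map $M\to\E$, and we extend it coefficientwise to
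$M[[t]]\to\E[[t]]$. Each $t$-coefficient of $D(t)$ is a polynomial in
$x_0,x_1$ over $\C[[q]]$, so every use of $J$ below is covered. The
substitution $t\mapsto tq$ is defined on these spaces and commutes with $J$.

If $F\in\E[[t]]$ and $g\in\C[v,t]$ with $g|_{t=0}=1$, then
\begin{equation}\label{eq:iterate}
F(t)=g(t)F(tq)\quad\Longrightarrow\quad F(t)=F(0)\prod_{k\ge0}g(tq^k).
\end{equation}
Indeed, the quotient of $F$ by the product is unchanged by $t\mapsto tq$.
Its coefficient of $t^n$ is therefore killed by $1-q^n$, which is a unit of
$\E$ for $n\geq1$.

\subsection{}
For $\lambda\in P^+$, let $\Max(\lambda)$ be the set of dominant
$\mu\le\lambda$ with $\mu+\delta\not\le\lambda$. Equivalently, it consists
of the dominant weights $\lambda-k\alpha_i$ with $k\ge0$. The Kostka-Foulkes
polynomials and the \emph{$t$-string functions} are defined by
\[
\chi_\lambda=\sum_{\mu\in P^+,\ \mu\le\lambda}K_{\lambda\mu}(t)P_\mu(t),
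\qquad
a^\lambda_\mu(t,q)=\sum_{k\ge0}K_{\lambda,\mu-k\delta}(t)\,q^k ,
\]
so that
\begin{equation}\label{eq:string}
\chi_\lambda=\sum_{\mu\in\Max(\lambda)}a^\lambda_\mu(t,q)\,P_\mu(t).
\end{equation}
An expansion of this form with coefficients in $\C[[t,q]]$ is unique: the
lowest power of $t$ in a nontrivial relation among the $P_\mu(t)$ would give
a relation among characters with distinct highest weights. So it suffices to
exhibit one such expansion.

\section{$\afsl$ and a $q$-difference equation}\label{sec:diff}

Let $\{i,j\}=\{0,1\}$. Since
$D(t)=(1-tq)(1-tx_0)(1-tx_1)\,D(tq)$, we have
\begin{equation}\label{eq:Di}
D_i(t):=\frac{D(t)}{1-tx_i}=(1-tq)(1-tx_j)\,D(tq).
\end{equation}
The reflection $r_i$ permutes the positive roots other than $\alpha_i$, so
it fixes $D_i(t)$. It also fixes $e^{\mu+\rho}x_i$ if $(\mu,\alpha_i)=1$,
and sends $e^{\mu+\rho}x_i$ to $e^{\mu+\rho}$ if $(\mu,\alpha_i)=0$.
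Replacing $w$ by $wr_i$ in the sum defining $J$, we get for $\mu\in P^+$
\begin{equation}\label{eq:wall}
J\bigl(e^\mu x_iD_i(t)\bigr)=
\begin{cases}
0&\text{if }(\mu,\alpha_i)=1,\\
-J\bigl(e^\mu D_i(t)\bigr)&\text{if }(\mu,\alpha_i)=0.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:diff}
Let $\mu\in P^+$ satisfy $(\mu,\alpha_i)\le1\le(\mu,\alpha_j)$. Then
\[
P_\mu(t)=(1-tq)\bigl(R_\mu(tq)-t\,R_{\mu-\alpha_j}(tq)\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:wall},
$R_\mu(t)=J\bigl(e^\mu(1-tx_i)D_i(t)\bigr)=W_\mu(t)\,J\bigl(e^\mu D_i(t)\bigr)$.
Divide by $W_\mu(t)$ and substitute \eqref{eq:Di}.
\end{proof}

We now solve this equation for the three weights of interest.

\subsection{}
$\lambda=\rho$: Here $R_\rho=P_\rho$. By \eqref{eq:Di} we have
$x_0D_0(t)=(1-tq)(x_0-tq)D(tq)$, so \eqref{eq:wall} with $i=0$ says that
$R_{\rho-\alpha_0}(tq)=tq\,P_\rho(tq)$. Proposition \ref{prop:diff} with
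$j=0$ becomes $P_\rho(t)=(1-tq)(1-t^2q)P_\rho(tq)$. By \eqref{eq:iterate},
\begin{equation}\label{eq:rho}
P_\rho(t)=[tq]\,(t^2q;q^2)_\infty\,\chi_\rho .
\end{equation}

\subsection{}
$\lambda=2\Lambda_0$ or $3\Lambda_0+\Lambda_1$: Put
$\lambda'=\lambda-\alpha_0$. The labels of $\lambda'$ are those of $\lambda$
in reverse order, so $W_{\lambda'}(t)=W_\lambda(t)$. Also
$\lambda'-\alpha_1=\lambda-\delta$. Apply Proposition \ref{prop:diff} to
$\lambda$ with $j=0$ and to $\lambda'$ with $j=1$. Writing
$c(t)=(1-tq)W_\lambda(tq)$, we obtain
\begin{align*}
P_\lambda(t)&=c(t)\bigl(P_\lambda(tq)-t\,P_{\lambda'}(tq)\bigr),\\
P_{\lambda'}(t)&=c(t)\bigl(P_{\lambda'}(tq)-tq\,P_\lambda(tq)\bigr).
\end{align*}
The combinations $F_\pm=vP_\lambda\pm P_{\lambda'}$ therefore satisfy
$F_\pm(t)=c(t)(1\mp tv)F_\pm(tq)$. By \eqref{eq:iterate},
\begin{equation}\label{eq:pair}
vP_\lambda(t)\pm P_{\lambda'}(t)
=C_\lambda(t)\,[\pm tv]\,\bigl(v\chi_\lambda\pm\chi_{\lambda'}\bigr),
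\end{equation}
where $C_\lambda(t)=\prod_{k\geq0}c(tq^k)$, that is,
\[
C_{2\Lambda_0}(t)=[tq]\,[-tq],\qquad C_{3\Lambda_0+\Lambda_1}(t)=[tq].
\]
Solving the two equations \eqref{eq:pair} for $\chi_\lambda$ gives
\begin{equation}\label{eq:chi}
\chi_\lambda=
\frac{\bigl([-tv]+[tv]\bigr)P_\lambda(t)
+v^{-1}\bigl([-tv]-[tv]\bigr)P_{\lambda'}(t)}
{2\,C_\lambda(t)\,[tv]\,[-tv]} .
\end{equation}
Both coefficients are even power series in $v$, so they lie in $\C[[t,q]]$.

\section{Main theorems}\label{sec:main}

Each theorem below is \eqref{eq:rho} or \eqref{eq:chi}, compared with
\eqref{eq:string}. The cases $\lambda=2\Lambda_1$ and
$\Lambda_0+3\Lambda_1$ are obtained by exchanging the indices 0 and 1.

The corollaries require a little more notation. Let
\[
\ct\Bigl(\sum_\gamma f_\gamma e^\gamma\Bigr)
=\sum_{k\in\Z}f_{k\delta}\,e^{k\delta},\qquad
\kappa=\frac{[x_0]\,[x_1]}{[tx_0]\,[tx_1]}
\]
be the constant term map and the Cherednik kernel. For $\lambda\in P^+$ of
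positive level, let $m_\lambda=\sum_{\gamma\in W\lambda}e^\gamma$ and
$\Theta_\lambda=e^{-\lambda}m_\lambda$. The theta functions $\Theta_R$,
$\Theta_2$, $\Theta_4$ of \cite{v2} are the $\Theta_\lambda$ for our three
weights. We recall in the appendix that $P_\lambda(1)=m_\lambda$ and that
\begin{equation}\label{eq:orth}
\ct\bigl(\kappa\,e^{-\mu}P_\nu(t)\bigr)=\delta_{\mu\nu}\,\frac{[tq]}{[q]}
\qquad(\mu,\nu\in\Max(\lambda)).
\end{equation}
We may set $t=1$ in \eqref{eq:rho} and \eqref{eq:pair}, since the
coefficient of each $e^\gamma$ there is a polynomial in $t$.

\subsection{$\lambda=\Lambda_0+\Lambda_1$}
We have $\Max(\rho)=\{\rho\}$, and \eqref{eq:rho} gives the first result.

\begin{theorem}\label{thm:rho}
\[
a^{\Lambda_0+\Lambda_1}_{\Lambda_0+\Lambda_1}(t,q)
=\frac1{(tq;q)_\infty\,(t^2q;q^2)_\infty}.
\]
\qed
\end{theorem}

As $\chi_\rho=e^\rho D(-1)$ \cite[Ex.~10.1]{kac}, equation \eqref{eq:rho} is
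also a product formula for $P_\rho(t)$. Comparing \eqref{eq:rho} with its
value at $t=1$ expresses $m_\rho$ as a multiple of $P_\rho(t)$, to which we
apply \eqref{eq:orth}. We obtain:

\begin{corollary}\label{cor:rho}
We have
$P_\rho(t)=e^\rho\,[-x_0]\,[-x_1]\,[-q]\,[tq]\,(t^2q;q^2)_\infty$ and
\[
\ct(\kappa\,\Theta_\rho)=\frac{(q;q^2)_\infty}{(t^2q;q^2)_\infty}.
\]
\qed
\end{corollary}

\subsection{$\lambda=2\Lambda_0$}
Now $\Max(\lambda)=\{\lambda,\lambda'\}$. The denominator in \eqref{eq:chi}
is $2[tq][-tq][tv][-tv]=2[t^2q]$, which proves the following.

\begin{theorem}\label{thm:two}
\[
a^{2\Lambda_0}_{2\Lambda_0}(t,q)
=\frac{[-tq^{1/2}]+[tq^{1/2}]}{2\,[t^2q]},\qquad
a^{2\Lambda_0}_{2\Lambda_0-\alpha_0}(t,q)
=\frac{[-tq^{1/2}]-[tq^{1/2}]}{2q^{1/2}\,[t^2q]} .
\]
\qed
\end{theorem}

\subsection{$\lambda=3\Lambda_0+\Lambda_1$}
Again $\Max(\lambda)=\{\lambda,\lambda'\}$. The only change in the
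coefficients of \eqref{eq:chi} is that the denominator loses the factor
$[-tq]$.

\begin{theorem}\label{thm:four}
\begin{align*}
a^{3\Lambda_0+\Lambda_1}_{3\Lambda_0+\Lambda_1}(t,q)
&=[-tq]\;a^{2\Lambda_0}_{2\Lambda_0}(t,q),\\
a^{3\Lambda_0+\Lambda_1}_{3\Lambda_0+\Lambda_1-\alpha_0}(t,q)
&=[-tq]\;a^{2\Lambda_0}_{2\Lambda_0-\alpha_0}(t,q).
\end{align*}
\qed
\end{theorem}

The last two weights share a corollary.

\begin{corollary}\label{cor:pair}
Let $\lambda=2\Lambda_0$ or $3\Lambda_0+\Lambda_1$, and put
$h_\pm=\dfrac{C_\lambda(t)\,[\pm tv]}{C_\lambda(1)\,[\pm v]}$. Then
\[
P_\lambda(t)=\frac{h_++h_-}{2}\,m_\lambda+\frac{h_+-h_-}{2v}\,m_{\lambda'},
\]
and
\[
\ct(\kappa\,\Theta_\lambda)\pm v^{-1}\ct(\kappa\,\Theta_\lambda\,x_1)=
\begin{cases}
\dfrac{[-q]\,[\pm v]}{[-tq]\,[\pm tv]}&\text{if }\lambda=2\Lambda_0,\\[3ex]
\dfrac{[\pm v]}{[\pm tv]}&\text{if }\lambda=3\Lambda_0+\Lambda_1.
\end{cases}
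\]
\end{corollary}

\begin{proof}
Comparing \eqref{eq:pair} with its value at $t=1$ gives
$vP_\lambda\pm P_{\lambda'}=h_\pm(vm_\lambda\pm m_{\lambda'})$. Solving for
$P_\lambda$ yields the first formula, and solving for $m_\lambda$ yields
\[
m_\lambda=\frac{h_+^{-1}+h_-^{-1}}{2}\,P_\lambda(t)
+\frac{h_+^{-1}-h_-^{-1}}{2v}\,P_{\lambda'}(t).
\]
Apply \eqref{eq:orth} with $\mu=\lambda$ and $\mu=\lambda'$, noting that
$e^{-\lambda'}m_\lambda=q^{-1}x_1\Theta_\lambda$. The left side of the
second formula is then seen to equal $h_\pm^{-1}[tq]/[q]$, as claimed.
\end{proof}

\begin{remark}
Corollaries \ref{cor:rho} and \ref{cor:pair} contain Corollaries 1, 2, 4 and
5 of \cite{v2}. They also correct Corollary 3 as printed in the May 2009
version of that paper, where the two entries in the second row of the matrix
$A$ in the proof are interchanged. The resulting expression for
$\ct(\kappa\,\Theta_{2\Lambda_0})$ is divisible by $q$, whereas this series
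begins with 1. The theorems of \cite{v2} are not affected.
\end{remark}

\begin{remark}
(a) Levels 0 and 1 can be treated in the same way. By \eqref{eq:Di},
\[
D(t)+tx_0D_0(t)+tx_1D_1(t)=(1-tq)(1-t^2q)\,D(tq).
\]
Suppose both labels of $\mu$ lie in $\{0,1\}$, and $n$ of them are zero.
Multiply by $e^\mu$ and apply $J$. By \eqref{eq:wall}, the left side becomes
$\bigl(1-\frac{nt}{1+t}\bigr)R_\mu(t)$. This is $P_\mu(t)$, where for $n=2$
we use $W_0(t)=(1+t)/(1-t)$. Hence
\[
P_\mu(t)=(1-tq)(1-t^2q)\,W_\mu(tq)\,P_\mu(tq),
\]
and \eqref{eq:iterate} returns the known values $a^0_0=[tq]/[t^2q]$ and
$a^{\Lambda_0}_{\Lambda_0}=1/[t^2q]$.

(b) If both labels of $\mu$ are at least 2, the factorization of $D(t)$
gives
\[
P_\mu(t)=(1-tq)\bigl((1+t^2q)P_\mu(tq)-tR_{\mu-\alpha_0}(tq)
-tR_{\mu-\alpha_1}(tq)\bigr),
\]
and the weights on the right are dominant. With Proposition \ref{prop:diff},
this gives a tridiagonal system of difference equations at every level
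$\geq3$. It is indexed by the dominant weights in a coset of the root
lattice, taken modulo $\delta$. The weights for which \cite{v2} finds product
formulas are exactly those for which all dominant weights in the coset have
the same unordered pair of labels. This accounts for the list, but we do not
claim to rule out product formulas for other weights.
\end{remark}

\section{Appendix}

For completeness we prove \eqref{eq:orth}. The argument is that of
\cite[Proposition 2]{v1}, which builds on \cite{mac-formal}. For $w\in W$,
let $S(w)$ be the set of positive roots $\alpha$ with $w^{-1}\alpha<0$. It
has $\ell(w)$ elements, whose sum is $\rho-w\rho$, and
\[
\frac{wD(t)}{D(t)}=\prod_{\alpha\in S(w)}\frac{1-te^{\alpha}}{1-te^{-\alpha}}.
\]
For $\nu\in P^+$ of positive level, the definition of $P_\nu(t)$ can
therefore be written as
\[
W_\nu(t)\,\frac{D(1)}{D(t)}\,P_\nu(t)
=\sum_{w\in W}e^{w\nu}\prod_{\alpha\in S(w)}
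\frac{t-e^{-\alpha}}{1-te^{-\alpha}} .
\]
At $t=1$ this says that $P_\nu(1)=m_\nu$.

Suppose that a dominant weight $\mu$ occurs in the term indexed by $w$. Then
$\mu=w\nu-\beta$, where $\beta$ is a sum of elements of $S(w)$, and so
\[
\mu\ \ge\ w^{-1}\mu\ =\ \nu-w^{-1}\beta\ \ge\ \nu\ \ge\ w\nu\ \ge\ \mu .
\]
Hence $\mu=\nu=w\nu$ and $\beta=0$, and the term contributes $t^{\ell(w)}$.
It follows that the coefficient of $e^\mu$ in $D(1)P_\nu(t)/D(t)$ is
$\delta_{\mu\nu}$ for every $\mu\in P^+$. Apply this to all the weights
$\mu+k\delta$, $k\in\Z$. Since $D(1)/D(t)=\kappa\,[q]/[tq]$, and distinct
elements of $\Max(\lambda)$ do not differ by a multiple of $\delta$, we
obtain \eqref{eq:orth}.

\end{document}
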